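\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\UP}{\textsc{Upward Planarity}}
\newcommand{\skel}{\mathrm{skel}}

\begin{document}
\title{On the Kernelization Complexity of Upward Planarity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Deciding whether a digraph has an upward planar drawing is a classical NP-complete problem (Garg and Tamassia, 2001). It is fixed-parameter tractable in the number $\sigma$ of sources (Chaplick et al., 2022), but the kernel implied by that algorithm has exponential size. We prove that the problem has a polynomial kernel. A deterministic polynomial-time algorithm compresses any instance to $O(\sigma^5)$ bits, and then turns it into an equivalent digraph with $\sigma^{O(1)}$ vertices. We assume nothing about the number of sinks, the degrees, the connectivity, or the embedding. In particular, recognizing posets with a planar diagram has a polynomial kernel in the width of the poset.
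\end{abstract}

\section{Introduction}
An \emph{upward planar drawing} of a digraph is a crossing-free drawing in which every edge rises monotonically from its tail to its head. This is the standard notion of planarity for hierarchies and for diagrams of partial orders. The \UP{} problem asks whether a given digraph has such a drawing, and it is NP-complete~\cite{GT}. It can be solved in polynomial time for a fixed embedding~\cite{BDLM}, for series-parallel digraphs~\cite{DGL}, and for digraphs with a single source~\cite{BDMT,HL}.

In the parameterized setting, \UP{} is fixed-parameter tractable in the number of triconnected components and cutvertices~\cite{HeLy06} and in the treedepth~\cite{CDFGRS}, while it is W[1]-hard in the treewidth~\cite{JKKLMS}. Chaplick et al.~\cite{CDFGRS} extended the single-source result to an algorithm that takes $2^{O(\sigma)}n^{O(1)}$ time on digraphs with $n$ vertices and $\sigma$ sources. This yields a kernel of size $2^{O(\sigma)}$. To our knowledge, it has remained open whether the problem has a polynomial kernel in $\sigma$. Kernelization was also recently proposed as a research direction for the problem of extending a partial upward drawing~\cite{CGK}.

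\medskip\noindent\textbf{Contribution.}
We show that \UP{} has a polynomial compression to $O(\sigma^5)$ bits, and hence a polynomial kernel in $\sigma$ (Theorem~\ref{th:general}).

Our starting point is the algorithm of Di Giacomo, Didimo, Liotta, Montecchiani, and Ortali~\cite{DDLMO} for bend-minimum orthogonal drawings. There, every component that is not a chain must pay for a reflex angle out of a small budget. A rigid node of the SPQR-tree therefore has few nontrivial children, so one can enumerate their spiralities and leave the rest to a flow network. We apply this charging argument to the whole tree, with the large angles of the sources as the budget. The algorithm of~\cite{CDFGRS} also combines a bounded number of children with a flow, and we borrow its notion of shape.

A kernel cannot afford the enumeration, nor can it store the network or try every external face. We deal with these obstacles in three steps. First, we change the sign of one angle, after which the external face obeys the same rule as the other faces. Second, we show that every component that does not pay can be replaced by a chain of at most two edges, wherever the external face lies. Similar markers were used for a single source in~\cite{BDMT,HL}. Third, we describe all feasible combinations of shapes at a node by a quadratic number of difference constraints, using the correspondence between planar circulations and face potentials~\cite{KNK}. The plan of compressing a network onto its terminals and returning to the problem through NP-hardness follows Kratsch and Wahlstr\"om~\cite{KW}.

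The last step uses a generic reduction, so the kernel is a larger polynomial than the compression. We leave open whether $O(\sigma)$ vertices suffice.

\section{Preliminaries}
A \emph{polynomial compression} maps an instance with parameter $\sigma$, in polynomial time, to an equivalent instance of size $\sigma^{O(1)}$ of some fixed language. It is a \emph{polynomial kernel} if this language is the problem itself.

We may assume that the input is simple and acyclic and has no isolated vertices. We may also assume that it is \emph{expanded}, that is, each vertex has at most one entering edge or at most one leaving edge. To achieve this, split each vertex $v$ that is neither a source nor a sink into an edge $v_1\to v_2$, where $v_1$ inherits the entering edges and $v_2$ the leaving ones. This preserves upward planarity and the number of sources~\cite{BDMT,CDFGRS}.

\smallskip\noindent\textbf{Upward labelings.}
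An \emph{embedding} of a connected digraph is the rotation system of a planar drawing. It does not prescribe the external face. A \emph{corner} is a pair of edges that are consecutive around a vertex. A vertex of degree $d$ has $d$ corners, and each corner belongs to one face. A corner is a \emph{top} if both its edges enter the vertex, a \emph{bottom} if both leave it, and \emph{mixed} otherwise.

Given integer labels $a(\kappa)$ on the corners, the \emph{weight} of a corner $\kappa$ is $a(\kappa)-1$, and the weight of a face is the total weight of its corners. The labels form an \emph{upward labeling} with external face $f_0$ if:
\begin{description}
\item[(L1)] $a(\kappa)$ is odd if and only if $\kappa$ is mixed;
\item[(L2)] the labels at each vertex are non-negative and sum to $2$;
\item[(L3)] $f_0$ has weight $2$, and every other face has weight $-2$.
\end{description}

\begin{theorem}[\cite{BDLM,DGL}]\label{th:char}
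A connected acyclic digraph has an upward planar drawing with a given embedding and external face if and only if it has an upward labeling with that embedding and external face.
\end{theorem}

The cited papers state this in terms of our weights. If a corner has label $2$, the other corners at its vertex have label $0$ and are not mixed, so the vertex is a source or a sink. Every source has exactly one corner with a nonzero label, called its \emph{large corner}.

The \emph{turn} of a path on the boundary of a face $f$ is the total weight of the corners of $f$ at the inner vertices of the path.

\begin{lemma}\label{le:turn}
Let $P$ be a path on the boundary of a face. Suppose that (L1) and (L2) hold at its inner vertices, and that $j$ of these are sources. Let $\beta\in\{0,1,2\}$ be the number of end-vertices of $P$ that are the tail of their edge in $P$. Then the turn $\tau$ of $P$ satisfies $\tau\equiv\beta-1\pmod 2$ and $\tau\le\beta-1+2j$.
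\end{lemma}
\begin{proof}
Tops and bottoms alternate along $P$, and the number of tops minus the number of bottoms is $\beta-1$. Mixed corners have weight $0$ and the others have weight $\pm1$. A bottom can have weight $+1$ only at a source. \qed
\end{proof}

On a cycle there are as many tops as bottoms. Hence, in an upward labeling of a biconnected digraph, the external face contains the large corner of some source.

\smallskip\noindent\textbf{SPQR-trees.}
The SPQR-tree $T$ of a biconnected planar graph $G$ can be computed in linear time~\cite{DT}. Its Q-nodes are the edges of $G$. The skeleton $\skel(\mu)$ of any other node $\mu$ is a cycle (S-node), a bundle of parallel edges (P-node), or a triconnected graph (R-node). Root $T$ at a Q-node. Then $\skel(\mu)$ has one edge for each child of $\mu$, and a \emph{reference edge} whose ends are the \emph{poles} of $\mu$. The edges of $G$ below $\mu$ form the \emph{component} $G_\mu$. Its vertices other than the poles are \emph{inner}, and all their edges belong to $G_\mu$.

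The embeddings of $G$ arise by choosing an embedding of each skeleton independently. There is one choice for an S-node, two for an R-node, and one for each permutation of the children of a P-node. In every embedding, the edges of $G_\mu$ are consecutive around each pole.

\section{The Biconnected Case}\label{se:bico}
A \emph{rooted instance} $(G,s)$ consists of a biconnected, expanded, acyclic digraph $G$ and a source $s$ of $G$. We want to know whether $G$ has an upward labeling with the large corner of $s$ on the external face. Since $s$ may have high degree, there may be many candidates for this face.

To avoid choosing one, change the label of the large corner of $s$ from $2$ to $-2$. We call the result an \emph{$s$-labeling}. It is characterized by the following conditions: (L1) holds; (L2) holds at every vertex other than $s$; the labels at $s$ are non-positive and sum to $-2$; and \emph{every} face has weight $-2$. The instance is \emph{positive} if some embedding of $G$ has an $s$-labeling. We say that a number has the \emph{right sign} at a vertex $w$ if it is non-positive when $w=s$ and non-negative otherwise.

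In this section $G$ has $n$ vertices and at most $k$ sources. We assume that $G$ is planar, as otherwise the instance is negative. We root $T$ at an edge leaving $s$, and we denote by $\nu$ the child of the root. Thus $s$ is never an inner vertex of a component.

\smallskip\noindent\textbf{Shapes.}
Let $H$ be a component with poles $u$ and $v$, embedded together with its reference edge. The two faces at the reference edge are bounded by this edge and by the \emph{left path} and the \emph{right path} of $H$, respectively. The \emph{corners of $H$} are those that do not involve the reference edge. A \emph{partial labeling} assigns labels to them so that:
\begin{itemize}
\item (L1) holds, and (L2) holds at the inner vertices;
\item each face that is not incident to the reference edge has weight $-2$;
\item at each pole $w$ the labels have the right sign, and their sum $\alpha_w$ satisfies $|\alpha_w|\le2$.
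\end{itemize}
The \emph{shape} of a partial labeling plays the role of the spirality in~\cite{DDLMO}. It consists of $\alpha_u$ and $\alpha_v$, the turns $\tau_l$ and $\tau_r$ of the two paths, and four bits $b_{w,j}$ with $w\in\{u,v\}$ and $j\in\{l,r\}$. The bit $b_{w,j}$ is $1$ if the edge of path $j$ at $w$ leaves $w$. By (L1), $\alpha_w\equiv b_{w,l}+b_{w,r}\pmod 2$.

We say that $H$ \emph{has} shape $X$ if some embedding of $H$ has a partial labeling of shape $X$. In this case $H$ also has the \emph{mirror} of $X$, in which left and right are exchanged. An $s$-labeling of $G$ restricts to a partial labeling of every component.

\begin{lemma}\label{le:shape}
Every shape of a component satisfies $\tau_l+\tau_r=\alpha_u+\alpha_v$ and $|\tau_l|,|\tau_r|\le 2k+3$.
\end{lemma}
\begin{proof}
Let the component have $h$ vertices and $m$ edges. It has $2m-2$ corners. Summed by vertices, their total weight is $2(h-2)+\alpha_u+\alpha_v-(2m-2)$. Summed by faces, it is $-2(m-h+1)+\tau_l+\tau_r$. This proves the identity. Each turn is at most $2k+1$ by Lemma~\ref{le:turn}, and their sum is at least $-2$. \qed
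\end{proof}

Let $\mathcal S$ be the set of the $O(k)$ tuples that satisfy Lemma~\ref{le:shape} and $|\alpha_u|,|\alpha_v|\le2$. Given four integers $\delta=(\delta_{w,j})$ and a shape $X$, we obtain $X+\delta$ by adding each $\delta_{w,j}$ to $\alpha_w$, to $\tau_j$, and modulo $2$ to $b_{w,j}$. If each $\delta_{w,j}$ has the right sign at $w$, then $X+\delta$ is a \emph{widening} of $X$. This relation is transitive.

In an embedding of $G$, let $\kappa_{w,j}$ be the corner at the pole $w$ between path $j$ of $H$ and the next edge outside $H$.

\begin{lemma}\label{le:subst}
Suppose that $H$ has shape $X+\delta$ in an $s$-labeling $a$, and that each $a(\kappa_{w,j})+\delta_{w,j}$ has the right sign at $w$. Let $H'$ be a digraph with the same poles that has shape $X$. Then the digraph obtained by replacing $H$ with $H'$ has an $s$-labeling.
\end{lemma}
\begin{proof}
Insert $H'$ with its partial labeling, and add $\delta_{w,j}$ to the label of $\kappa_{w,j}$. The sums at the poles and the weights of the two adjacent faces do not change. The label of $\kappa_{w,j}$ changes parity exactly when its edge in the component changes direction. \qed
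\end{proof}

\smallskip\noindent\textbf{Components without inner sources.}
Let $H$ have no inner source. Since $H$ is acyclic, some pole $u$ is a source of $H$. We take $u=s$ if $s$ is a pole, so that the other pole $v$ differs from $s$. Both bits at $u$ are $1$, and we write $b_j$ for $b_{v,j}$. Consider the following shapes, all with $\alpha_u=0$.
\[
\begin{array}{c|ccc}
 &\ (b_l,b_r)\ &\ \alpha_v\ &\ (\tau_l,\tau_r)\\\hline
\mathsf I&(0,0)&0&(0,0)\\
\Lambda&(1,1)&0&(1,-1)\\
\mathsf W&(1,0)&1&(1,0)\\
\mathsf V&(1,1)&2&(1,1)
\end{array}
\]
The edge $u\to v$ has shape $\mathsf I$. The \emph{hat} $u\to x\leftarrow v$, where $x$ has degree two, has exactly the shape $\Lambda$ and its mirror. The shape $\mathsf W$ is the widening of $\mathsf I$ by $\delta_{v,l}=1$, and also the widening of $\Lambda$ by $\delta_{v,r}=1$. The shape $\mathsf V$ is the widening of $\mathsf W$ by $\delta_{v,r}=1$.

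\begin{lemma}\label{le:class}
Let $H$ have no inner source, and let $X$ be a shape of $H$. The following hold up to mirroring.
\begin{enumerate}
\item[(i)] If $\alpha_u=0$, then $X$ is one of $\mathsf I,\Lambda,\mathsf W,\mathsf V$.
\item[(ii)] If $\alpha_v=0$, then $X$ is a widening of $\mathsf I$ or of $\Lambda$, according to whether the edges of $H$ at $v$ all enter $v$ or all leave $v$.
\item[(iii)] If $\alpha_v>0$, then $X$ is a widening of $\mathsf W$, and hence of both $\mathsf I$ and $\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemmas~\ref{le:turn} and~\ref{le:shape}, with congruences modulo $2$,
\[
\tau_j\le b_j,\qquad \tau_j\equiv b_j,\qquad \tau_l+\tau_r=\alpha_u+\alpha_v,\qquad 0\le\alpha_v\le 2 .
\]
Moreover, $\alpha_u$ is even. If $\alpha_v=0$, no corner of $H$ at $v$ is mixed, so all edges of $H$ at $v$ have the same direction.

For $\alpha_u=0$, the solutions of these constraints are the four listed shapes and their mirrors. They satisfy (ii) and (iii).

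For $\alpha_u=2$, the only solution has $b_l=b_r=\tau_l=\tau_r=1$ and $\alpha_v=0$. It is the widening of $\Lambda$ by $\delta_{u,r}=2$.

Finally, let $\alpha_u=-2$, so that $u=s$. If $\tau_j\le b_j-2$ for some $j$, then adding $2$ to $\alpha_u$ and to $\tau_j$ gives a solution with $\alpha_u=0$, and $X$ is its widening by $\delta_{u,j}=-2$. Otherwise $b_l+b_r=\tau_l+\tau_r=\alpha_v-2$, which forces $b_l=b_r=\tau_l=\tau_r=0$ and $\alpha_v=2$. This is the widening of $\mathsf W$ by $\delta_{v,l}=1$ and $\delta_{u,l}=-2$. \qed
\end{proof}

We say that $H$ is \emph{two-way} if it contains both an edge entering $v$ and an edge leaving $v$. In this case the edges at $v$ outside $H$ all have the same direction, because $G$ is expanded. The \emph{marker} of $H$ is an edge $u\to v$ or a hat, determined by its direction at $v$ as follows.
\begin{itemize}
\item If $H$ is not two-way, this is the direction of the edges of $H$ at $v$.
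\item If $H$ is two-way, it is opposite to the direction of the edges at $v$ outside $H$.
\end{itemize}
A component $H$ is \emph{tame} if it has no inner source and one of the following holds:
\begin{enumerate}
\item[(a)] $H$ has one of the shapes $\mathsf I,\Lambda,\mathsf W$;
\item[(b)] $H$ is two-way, it has shape $\mathsf V$, and the edges at $v$ outside $H$ leave $v$.
\end{enumerate}

\smallskip\noindent\textbf{Reduction rules.}
As with the Q$^*$-nodes of~\cite{DDLMO}, we let a leaf of $T$ stand for a chain, which here is an edge or a hat. The S-, P-, and R-nodes that have not been turned into leaves are called \emph{special}. The rules below may create parallel edges and P-nodes with one child. Neither affects the definitions above.

\begin{description}
\item[Rule 1.] If two leaf children of a P-node are both edges or both hats, delete one of them.
\item[Rule 2.] If $\mu\ne\nu$ is special, all its children are leaves, and $G_\mu$ is tame, replace $G_\mu$ with its marker and turn $\mu$ into a leaf.
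\end{description}

\begin{lemma}\label{le:rules}
Each rule transforms $(G,s)$ into an equivalent rooted instance with the same sources.
\end{lemma}
\begin{proof}
Rule 1 clearly yields a rooted instance with the same sources. When we delete a chain from an $s$-labeling, we add up the labels of the two corners that merge at each pole. The merged face has weight $-2-2+2=-2$, since the two corners at the middle vertex of a hat have total weight $0$. Conversely, we can insert a copy of a chain next to its twin. The new face between them gets label $0$ at both poles. For a hat, the middle vertex of the copy gets the same left and right labels as that of its twin. The new face then has weight $-2$, and no other weight changes.

Consider Rule 2, and let $H=G_\mu$. At each pole the marker uses a direction that occurs in $H$, so the digraph stays expanded. If the marker removes all edges of $H$ that enter $v$, then $H$ is two-way and an edge outside $H$ enters $v$. Hence the sources do not change. An edge marker is used only if some edge of $H$ enters $v$, and walking backwards in $H$ from $v$ then leads to $u$. Hence the digraph stays acyclic. It also stays biconnected.

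Suppose that $G$ has an $s$-labeling. By Lemma~\ref{le:class}(ii) and (iii), the shape of $H$ in it is a widening of a shape of the marker, so Lemma~\ref{le:subst} applies.

Conversely, suppose that the new digraph has an $s$-labeling. If $H$ is not two-way, then it does not have shape $\mathsf W$. Being tame, it has every shape of its marker, and Lemma~\ref{le:subst} applies with $\delta=0$. If $H$ is two-way, then it has neither shape $\mathsf I$ nor shape $\Lambda$, and both corners at $v$ next to the marker are mixed and have label $1$. There are two cases.
\begin{itemize}
\item $H$ has shape $\mathsf W$. Then $\mathsf W$ or its mirror widens the shape of the marker by $1$ on one side of $v$.
\item $H$ satisfies (b). Then the marker is an edge, and $\mathsf V$ widens $\mathsf I$ by $1$ on both sides of $v$.
\end{itemize}
In both cases Lemma~\ref{le:subst} applies with each $\delta_{v,j}\in\{0,-1\}$ and $\delta_{u,j}=0$. \qed
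\end{proof}

The next lemma is the counterpart of the charging argument of~\cite{DDLMO}.

\begin{lemma}\label{le:budget}
If $(G,s)$ is positive and no rule applies, then at most $k$ special nodes have no special child.
\end{lemma}
\begin{proof}
If $\nu$ has no special child, it is the only special node. Otherwise, fix an $s$-labeling and let $\mu$ be a special node with no special child. Then $H=G_\mu$ is not tame. We claim that the large corner of some source of $G$ is a corner of $H$. This is clear if $H$ has an inner source, so assume that it has none.

If $\alpha_u\neq0$, then $|\alpha_u|=2$ and all other corners at $u$ have label $0$. Thus all edges at $u$ leave $u$, and $u$ is the required source.

If $\alpha_u=0$, then Lemma~\ref{le:class}(i) and the failure of (a) show that the shape of $H$ is $\mathsf V$. The corners at $v$ outside $H$ have label $0$, so the edges at $v$ outside $H$ leave $v$. Since (b) fails, $H$ is not two-way. Hence $v$ is the required source.

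The components under consideration are edge-disjoint, so they share no corner. Since there are at most $k$ large corners of sources, the lemma follows. \qed
\end{proof}

\smallskip\noindent\textbf{Compressing a node.}
Let $\mu$ be a special node with special children $\mu_1,\dots,\mu_d$, and fix an embedding of $\skel(\mu)$. Replace the skeleton edge of each leaf child with its chain, and let $K$ be the resulting biconnected plane multigraph. The reference edge $e_0$ and the edges $e_1,\dots,e_d$ of the special children are \emph{virtual}, and the other edges of $K$ are \emph{real}. A \emph{flag} is a triple $(w,e,f)$ of a vertex, an edge, and a face of $K$ that are mutually incident.

We introduce an integer variable $x_\kappa$ for each corner $\kappa$ of $K$, and a bit $b_\varphi$ for each flag $\varphi$. For each edge $e$ we introduce integer variables $\alpha_{e,w}$ for its two ends $w$ and $\tau_{e,f}$ for its two faces $f$. These four integers and the bits of the four flags of $e$ form the \emph{shape of $e$}. Set $\varepsilon_{e_0}=-1$, and $\varepsilon_e=1$ for the other edges. Set $c_w=0$ for the poles of $\mu$, and $c_w=2$ for the other vertices. The \emph{balance equations} are
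\begin{align}
\textstyle\sum_{\kappa\text{ at }w}x_\kappa+\sum_{e\text{ at }w}\varepsilon_e\alpha_{e,w}&=c_w&&\text{for each vertex }w,\label{eq:v}\\
\textstyle\sum_{\kappa\text{ in }f}(x_\kappa-1)+\sum_{e\text{ on }f}\varepsilon_e\tau_{e,f}&=-2&&\text{for each face }f,\label{eq:f}\\
\textstyle\varepsilon_e\big(\sum_f\tau_{e,f}-\sum_w\alpha_{e,w}\big)&=0&&\text{for each edge }e.\label{eq:e}
\end{align}
Each integer variable belongs to an incident pair: a vertex and a face for $x$, a vertex and an edge for $\alpha$, and an edge and a face for $\tau$. Exactly two flags $\varphi,\varphi'$ contain this pair. The \emph{parity conditions} require, modulo $2$, that $x$ and $\alpha$ be congruent to $b_\varphi+b_{\varphi'}$, and that $\tau$ be congruent to $b_\varphi+b_{\varphi'}+1$. Finally, the \emph{local conditions} are:
\begin{itemize}
\item $x_\kappa=0$ for the four corners that involve $e_0$, and every other $x_\kappa$ has the right sign;
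\item a real edge has $\alpha=\tau=0$, and its bits are $1$ at its tail and $0$ at its head.
\end{itemize}
A tuple $(X_0,\dots,X_d)\in\mathcal S^{d+1}$ is \emph{compatible} if this system has a solution in which each $e_i$ has shape $X_i$.

At the poles of $\mu$, equation~\eqref{eq:v} says that the sums $\alpha$ in $X_0$ are those of $G_\mu$. At the two faces of $e_0$, equation~\eqref{eq:f} says the same for the turns. The parity conditions at the four corners of $e_0$ say the same for the bits. At all other vertices and faces, the equations are those of a partial labeling. Equation~\eqref{eq:e} and the parity conditions on $\alpha$ and $\tau$ hold for every shape of a component. Restricting and gluing partial labelings therefore gives the following property.

\begin{quote}
$(\ast)$ $G_\mu$ has shape $X_0$ if and only if there are an embedding of $\skel(\mu)$ and shapes $X_i$ of $G_{\mu_i}$ such that $(X_0,\dots,X_d)$ is compatible.
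\end{quote}

\begin{lemma}\label{le:node}
Given $\mu$ and an embedding of $\skel(\mu)$, one can compute in polynomial time a string of $O((d+1)^2\log n)$ bits from which the compatibility of any tuple can be decided in time polynomial in $k$ and in the length of the string.
\end{lemma}
\begin{proof}
We first express the solutions by potentials on the flags, and then eliminate the flags of the real edges.

\smallskip\noindent\textsf{Potentials.}
Multiply~\eqref{eq:f} by $-1$. Each integer variable now occurs in exactly two equations, with coefficients $+1$ and $-1$. The matrix of the balance equations is thus the incidence matrix of a digraph $N$, whose nodes are the vertices, edges, and faces of $K$ and whose arcs are the variables. This digraph is an orientation of the barycentric subdivision of $K$. Hence it is plane and connected, its faces are the flags, and the two faces beside an arc are the two flags in its parity condition.

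We construct an integer solution $y$ of the balance equations in which every $x$ and $\alpha$ is even and every $\tau$ is odd. It need not satisfy the local conditions. Set every $\alpha$ to $0$, and give each edge the turns $+1$ and $-1$. Then~\eqref{eq:v} and~\eqref{eq:f} prescribe an even sum of the $x_\kappa$ at each vertex and in each face. If $K$ has $n_K$ vertices, $m_K$ edges, and $f_K$ faces, the sums at the vertices total $2(n_K-2)$, and those in the faces total $2m_K-2f_K$. These totals agree by Euler's formula. The vertex--face incidence graph is connected and bipartite, so we can solve for the $x_\kappa$ along a spanning tree, setting the others to $0$. All values are even and have magnitude $O(n)$.

The integer solutions of the balance equations are the vectors $y+z$, where $z$ is an integer circulation in $N$. Since $N$ is plane, these circulations are the vectors $z(\text{arc})=p(\text{left flag})-p(\text{right flag})$, for integer functions $p$ on the flags~\cite{KNK}. The parity conditions then say that $p(\varphi)-b_\varphi$ has the same parity on adjacent flags, and hence on all flags. After adding a constant to $p$, we may assume that $p(\varphi)\equiv b_\varphi\pmod 2$. Conversely, every $p$ gives a solution of the balance equations and parity conditions, with $b=p\bmod 2$.

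In these terms, the local conditions prescribe the parity of $p$ on the flags of the real edges, and they impose inequalities $p(\varphi)-p(\varphi')\le c$ with $|c|=O(n)$. An equality counts as two inequalities.

\smallskip\noindent\textsf{Elimination.}
Call the $4(d+1)$ flags of the virtual edges \emph{terminals}. A tuple $(X_0,\dots,X_d)$ prescribes the parity of $p$ on the terminals, and it imposes further inequalities, each between two flags of the same virtual edge. These can be computed from the tuple and from $O(1)$ stored bits per virtual edge.

Once a tuple is given, all parities are known. Substituting $p=2q+b$ turns each inequality into
\[
q(\varphi)-q(\varphi')\le\big\lfloor (c-b_\varphi+b_{\varphi'})/2\big\rfloor ,
\]
where $q$ is an unrestricted integer function. Represent this inequality by an arc from $\varphi'$ to $\varphi$ whose length is the right-hand side. The tuple is compatible if and only if the resulting digraph has no negative cycle.

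An arc that comes from a local condition depends on the tuple only through the bits of those of its ends that are terminals. If some negative cycle avoids the terminals, we record that no tuple is compatible. Otherwise, consider each ordered pair of terminals, possibly equal, and each choice of their bits. We store the minimum length of a nonempty walk from the first to the second that uses only arcs of local conditions and has no terminal as an inner node. We store $\infty$ if there is no such walk.

A cycle through a terminal splits into walks of this kind and arcs imposed by the tuple. Hence a tuple is compatible if and only if the digraph on the terminals, with the stored lengths for the bits of the tuple and with the arcs imposed by the tuple, has no negative cycle. We store $O((d+1)^2)$ numbers of magnitude $O(n^2)$, and both their computation and the test are shortest-path problems. \qed
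\end{proof}

It remains to assemble the nodes.

\begin{theorem}\label{th:bico}
There are a language $L\in\mathrm{NP}$ and a polynomial-time algorithm that maps every rooted instance with $n$ vertices and at most $k$ sources to a string of $O(k^3+k^2\log n)$ bits, which belongs to $L$ if and only if the instance is positive. For constant $k$, the instance can be decided in polynomial time.
\end{theorem}
\begin{proof}
Apply the rules exhaustively, giving priority to Rule 1. Each application removes a node from $T$. When Rule 1 does not apply, a special node with no special child has at most two skeleton embeddings. By $(\ast)$ and Lemma~\ref{le:node} we can list its shapes, and so we can test Rule 2 in polynomial time. At the end, we reject if the bound of Lemma~\ref{le:budget} fails.

The special nodes form a tree with root $\nu$ and at most $k$ leaves. We \emph{keep} its leaves and its nodes with at least two special children. There are at most $2k-1$ kept nodes, and they have $O(k)$ special children in total. The string records the tree that they form, together with the following data.
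\begin{enumerate}
\item For each kept node with no special child, the set of its shapes.
\item For each kept S- or R-node with $d\ge2$ special children, the string of Lemma~\ref{le:node} for each of its at most two skeleton embeddings.
\item For each kept P-node with $d\ge 2$ special children, its skeleton, its at most two chains, and which pole, if any, is $s$.
\item For each kept node $\mu$, a binary relation on $\mathcal S$, defined as follows. Consider the maximal path of non-kept special nodes directly above $\mu$. Each of them has one special child and at most six skeleton embeddings. By Lemma~\ref{le:node} we can list the pairs that are compatible for at least one of these embeddings. We store the composition of these relations along the path, or the identity if the path is empty.
\item The set of tuples in $\mathcal S$ that, as shapes of $G_\nu$, extend to an $s$-labeling of $G$. It is found by trying all labels on the four corners that involve the root edge.
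\end{enumerate}
Item 2 takes $O(k^2\log n)$ bits in total. Item 4 takes $O(k^2)$ bits for each of $O(k)$ relations. The remaining items take $O(k^2)$ bits.

A certificate chooses a shape for each kept node and for the top node of each path in item 4. It also chooses a skeleton embedding for each node in items 2 and 3. The verifier checks the stored sets and relations, and it checks compatibility at the nodes in items 2 and 3. For a P-node it builds the system itself, which has size $O(d)$. This takes time polynomial in the length of the string. By $(\ast)$ and induction, a valid certificate exists if and only if the reduced instance is positive, and Lemma~\ref{le:rules} transfers this to the original instance. For constant $k$ there are $O(1)$ certificates. \qed
\end{proof}

\section{The General Case}\label{se:general}
We first assume that $G$ is connected, and we treat disconnected inputs in the proof of Theorem~\ref{th:general}. Two difficulties arise from the cutvertices. A block may be required to have a given cutvertex on its external face, which a rooted instance cannot express directly. Also, there may be many blocks, and a cutvertex may be a source of a block without being a source of $G$. The next lemma is close to the decomposition results of~\cite{CDFGRS,HeLy07}, and we prove it in the form that we need.

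\smallskip\noindent\textbf{Block-cutvertex tree.}
Fix a source $s$ of $G$, and let $G_s$ be $G$ together with a new vertex $s_0$ and the edge $s_0\to s$. This digraph is expanded. The \emph{minor direction} of a vertex of $G_s$ is ``entering'' if at most one edge enters it, and ``leaving'' otherwise. At most one edge at each vertex has the minor direction.

Root the block-cutvertex tree of $G_s$ at the block $s_0s$. Every block $B$ of $G$ has a parent cutvertex $c_B$ and, above it, a parent block. Choose an edge $g_B$ of the parent block at $c_B$, with the minor direction if there is one.

In an upward labeling of $B$, a corner $\kappa$ at $c_B$ \emph{accepts} $g_B$ if $a(\kappa)=a_1+a_2$, where $a_1,a_2\ge0$ have the parities required by (L1) for the two corners that arise when $g_B$ is inserted into $\kappa$. The block $B$ is \emph{good} for $s$ if it has an upward labeling in which a corner at $c_B$ on the external face accepts $g_B$. Inserting a pendant edge in this way, with label $2$ at its free end, does not change the weight of the face. So, by Theorem~\ref{th:char}, $B$ is good if and only if $B+g_B$ has an upward planar drawing with $g_B$ in the external face of $B$. In particular, a block that is a single edge is always good.

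\begin{lemma}\label{le:blocks}
$G$ is upward planar if and only if, for some source $s$, all blocks of $G$ are good for $s$.
\end{lemma}
\begin{proof}
Take an upward planar drawing of $G$, let $s$ be a lowest vertex, and draw $s_0$ below it. For each block $B$, the vertex $s_0$ lies in the external face of $B$. It is joined to the end of $g_B$ other than $c_B$ by a path that avoids $B$. Hence $B$ is good.

Conversely, we build an upward labeling of $G_s$. We start from the edge $s_0s$ and add the blocks from the root downwards. Among the blocks with the same parent cutvertex $c$, the one that contains the edge of minor direction at $c$, if any, comes last.

Let $G'$ be the part built so far and let $B$ be the next block. Let $c=c_B$, and let $\kappa$ be an accepting corner on the external face of $B$. We insert $B$ into a corner $\kappa'$ of $G'$ at $c$, merging the external face of $B$ with the face of $\kappa'$. This replaces $\kappa$ and $\kappa'$ with two new corners. If their labels sum to $a(\kappa)+a(\kappa')-2$, then the labels at $c$ sum to $2$, and the merged face has the former weight of the face of $\kappa'$. So it suffices to find non-negative labels with this sum and the right parities. Conditions (L1)--(L3) are invariant under reversing all edges, so we may assume that the minor direction of $c$ is ``entering''.
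\begin{itemize}
\item Suppose that $g_B$ leaves $c$. By the choice of $g_B$ and of the order, $c$ is a source of $G'$. Let $\kappa'$ be its large corner, and use the labels $a_1$ and $a_2$.
\item Suppose that $g_B$ enters $c$. Then all edges of $B$ at $c$ leave $c$, so $a_1=a_2=1$ and $a(\kappa)=2$. If some edge of $G'$ leaves $c$, let $\kappa'$ be a corner next to it. Give label $0$ to the new corner at this edge and label $a(\kappa')$ to the other one. Otherwise $c$ has degree one in $G'$, and we use the labels $1$ and $1$.
\end{itemize}
By Theorem~\ref{th:char}, $G_s$ is upward planar, and so is $G$. \qed
\end{proof}

\smallskip\noindent\textbf{Compression algorithm.}
We now express goodness by rooted instances, using a flexible path in the spirit of the wiggles of~\cite{GT}. Let $B$ be a block with at least three vertices, and let $k_B$ be the number of sources of $B$ as a digraph in its own right. Write $c=c_B$. For each source $r\ne c$ of $B$, let $B_r$ be $B$ together with a new path $Z=(r,z_0,z_1,\dots,z_m,c)$, in which $z_i$ is a source for even $i$ and a sink for odd $i$. Choose $m\in\{2k_B+3,\,2k_B+4\}$ so that the last edge of $Z$ has the same direction at $c$ as $g_B$.

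The digraph $B_r$ is biconnected and acyclic, and it has at most $2k_B+2$ sources. It is expanded, because exactly one edge enters $r$ and the degrees of $c$ are the same as in $B+g_B$. The \emph{instances of $B$} are the rooted instances $(B_r,z_0)$, together with $(B,c)$ if $c$ is a source of $B$. There are $k_B$ of them.

\begin{lemma}\label{le:zigzag}
$B$ is good if and only if one of its instances is positive.
\end{lemma}
\begin{proof}
If $(B,c)$ is positive, the large corner of $c$ lies on the external face and accepts an edge of either direction. If $(B_r,z_0)$ is positive, then $B_r$ has an upward planar drawing with $z_0$ on the external face. Thus $Z$ lies in the external face of $B$, and its last edge can serve as $g_B$.

Conversely, let $B$ be good, with accepting corner $\kappa$ and $a(\kappa)=a_1+a_2$. The external face contains the large corner of some source $r$ of $B$. If $r=c$, then $(B,c)$ is positive. Otherwise, let $\tau$ and $\tau'$ be the turns of the two external paths from $r$ to $c$. By (L3) we have $\tau+\tau'=2-a(\kappa)\ge0$, so Lemma~\ref{le:turn} gives $|\tau|\le 2k_B+1$.

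Draw $Z$ in the external face. Let $f$ and $f'$ be the new faces along the paths of turn $\tau$ and $\tau'$, respectively, with $a_1$ on the side of $f$. Use the labels $1$ and $1$ at $r$, and $a_1$ and $a_2$ at $c$. At $z_0$ use $0$ in $f$ and $-2$ in $f'$. Each $z_i$ with $i\ge1$ can be given either weight $\eta_i=\pm1$ in $f$, and it then has weight $-\eta_i$ in $f'$. With $\eta=\sum_i\eta_i$, the weights of $f$ and $f'$ are
\[
\tau+a_1-2+\eta\qquad\text{and}\qquad\tau'+a_2-4-\eta .
\]
The first is even for every choice of the $\eta_i$, because a cycle has an even number of corners that are not mixed. Since $|\tau+a_1|\le2k_B+3\le m$, we can therefore arrange that $\eta=-\tau-a_1$. Both weights are then $-2$, and we have a $z_0$-labeling of $B_r$. \qed
\end{proof}

\begin{theorem}\label{th:general}
Let $G$ be a digraph with $\sigma$ sources. A deterministic polynomial-time algorithm compresses the instance $G$ of \UP{} into an equivalent instance with $O(\sigma^5)$ bits of a fixed language in $\mathrm{NP}$. Hence \UP{} has a polynomial kernel parameterized by the number of sources.
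\end{theorem}
\begin{proof}
If $\sigma\le\log_2 n$, the $2^{O(\sigma)}n^{O(1)}$-time algorithm of~\cite{CDFGRS} decides the instance in polynomial time. So assume that $\log_2 n<\sigma$.

Suppose first that $G$ is connected and has $q$ blocks. A vertex $w$ that lies in $d_w$ blocks is a source of at most $d_w-1$ of them, unless it is a source of $G$. Since $\sum_w(d_w-1)=q-1$, we get $\sum_B(k_B-1)\le\sigma-1$. In particular,
\[
\sum_{B:\ k_B\ge2}k_B\le2\sigma .
\]

By Lemmas~\ref{le:blocks} and~\ref{le:zigzag}, $G$ is upward planar if and only if
\[
\bigvee_{s}\ \bigwedge_{B}\ \bigvee_{I}\ [\,I\text{ is positive}\,],
\]
where $s$ ranges over the sources, $B$ over the blocks with at least three vertices, and $I$ over the instances of $B$ for $s$. If $k_B=1$, the instance of $B$ has at most four sources, and we decide it in polynomial time by Theorem~\ref{th:bico}. We substitute these answers and simplify the formula.

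At most $2\sigma$ instances remain for each $s$, and so at most $2\sigma^2$ in total. Each has $O(n)$ vertices and $O(\sigma)$ sources. Theorem~\ref{th:bico} compresses each of them to $O(\sigma^3+\sigma^2\log n)=O(\sigma^3)$ bits. The output is a monotone formula of $O(\sigma^5)$ bits whose atoms assert membership in $L$. The true formulas of this kind form a language in NP.

If $G$ is disconnected, we take the conjunction of the formulas of its connected components. Their numbers of sources add up to $\sigma$, so the size bound still holds.

Finally, \UP{} is NP-hard~\cite{GT}. A polynomial-time reduction therefore turns the formula into an equivalent digraph with $\sigma^{O(1)}$ vertices. \qed
\end{proof}

The sources of the diagram of a poset are its minimal elements, and they form an antichain. Subdividing every edge of an acyclic digraph turns it into the diagram of a poset and does not affect upward planarity. This gives the following consequence.

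\begin{corollary}
Deciding whether a poset has a planar diagram admits a polynomial kernel parameterized by the number of minimal elements, and hence also by the width.
\end{corollary}

\end{document}
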